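\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\G}{\mathbb G}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\DH}{\Delta_{\mathcal H}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Per}{\operatorname{Per}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Heat content via the spectral theorem]{Heat content for subordinated
sub-Laplacians via the spectral theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gordina, Luo, Pinamonti and Sarkar proved that, for $0<\alpha<1$ and under a
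volume density condition, an open set in a Carnot group initially loses
fractional heat at a rate equal to its fractional horizontal perimeter. We give
a short proof based on the spectral theorem and a truncation of the heat flow.
It uses no jump processes and applies to every Bernstein function of the
sub-Laplacian. The same heat kernel estimate also gives their comparison of
Dirichlet eigenvalues, under weaker hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be an open subset of a Carnot group $\G$ with sub-Laplacian $\DH$.
Suppose that $\Omega$ starts at temperature one, that its complement is held at
temperature zero, and that heat is transported by $\DH^{\alpha/2}$. The heat
content $\widetilde H^{(\alpha)}_\Omega(t)$ is the amount of heat left at time
$t$. For $1\le\alpha<2$ and smooth non-characteristic boundaries, Sarkar
\cite{Sarkar} showed that its small-time behavior is governed by the horizontal
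perimeter. For $0<\alpha<1$, Gordina, Luo, Pinamonti and Sarkar
\cite[Theorem~3.11]{GLPS} proved that
\begin{equation}\label{eq:main}
\lim_{t\downarrow0}\frac{\Vol(\Omega)-\widetilde H^{(\alpha)}_\Omega(t)}{t}
=\Per^{(\alpha)}_{\mathcal H}(\Omega)
\end{equation}
if $\Omega$ is bounded, has finite fractional horizontal perimeter
$\Per^{(\alpha)}_{\mathcal H}(\Omega)$, and satisfies a volume density
condition. They deduced \eqref{eq:main} for bounded domains with
non-characteristic $C^1$ boundary.

Their proof follows the Euclidean argument of Grzywny, Park and Song
\cite{GPS}, on which the later work of Lee and Park \cite{LP} also relies. One
first finds the asymptotics of the relative heat content and then estimates the
heat carried by paths that leave $\Omega$ and return. This requires the
Ikeda--Watanabe formula \cite{IW}. It also requires showing that the jump
process does not exit through $\partial\Omega$, which is done in \cite{GLPS}
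with Green functions of balls and an iteration from \cite{BGPR}.

The purpose of this note is to give a proof of \eqref{eq:main} that needs none
of these steps. We obtain two results, stated precisely in
Section~\ref{s:main}.

\begin{enumerate}[leftmargin=*]
\item \textbf{Small-time heat content asymptotics.} Theorem~\ref{thm:heat}
contains \cite[Theorem~3.11]{GLPS}. It allows any Bernstein function of $\DH$,
sets of finite volume, and infinite perimeter. It also gives \eqref{eq:main}
for all bounded Lipschitz domains, with or without characteristic points.

\item \textbf{Comparison of eigenvalues.} Theorem~\ref{thm:eig} contains
\cite[Theorem~3.4]{GLPS}, the Carnot group version of a theorem of Chen and
Song \cite{CS}. The Bernstein function need not be complete, and a density
condition replaces the exterior cone condition.
\end{enumerate}
We do not revisit the results of \cite{GLPS} on large times, or on the relative
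heat content for $\alpha\ge1$.

Here is the idea. By the spectral theorem, the limit in \eqref{eq:main} always
exists. It equals the energy of $\one_\Omega$ if this function belongs to the
form domain of the Dirichlet operator, and it is infinite otherwise. That
energy is the fractional perimeter, so only membership in the form domain has
to be checked. The density condition gives a constant $\theta>0$ such that
$e^{-s\DH}\one_\Omega\le1-\theta$ outside $\Omega$. Hence the functions
\[
\theta^{-1}\bigl(e^{-s\DH}\one_\Omega-1+\theta\bigr)^+
\]
satisfy the Dirichlet condition. They converge to $\one_\Omega$ as
$s\downarrow0$ and have bounded energy, which proves the membership.

The ingredients have precedents. The description of a closed form by difference
quotients of its semigroup is classical \cite[Lemma~1.3.4]{FOT}. Superlevel
sets of a mollified indicator function are used in \cite{CTZ,CT} to approximate
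sets of finite perimeter from inside, and our truncation is a version of that
idea. The bound on $e^{-s\DH}\one_\Omega$ is the one used for eigenvalues in
\cite{CS}, and it is derived from a cone condition in
\cite[Proposition~7.1]{GLPS}. What we add is that this bound also yields
\eqref{eq:main}. In Theorem~\ref{thm:eig}, the lower estimate is the comparison
of jumping and killing terms from \cite{CS}, carried out at a fixed time. The
upper estimate combines Jensen's inequality with the min--max principle, as is
customary for matrices \cite{Bourin}. No result of \cite{GLPS} or \cite{CS} is
used in our proofs.

Section~\ref{s:prelim} fixes notation and Section~\ref{s:main} states the
results. Section~\ref{s:boundary} treats the conditions on the boundary. The
two theorems are proved in Sections~\ref{s:heat} and~\ref{s:eig}.

\section{Preliminaries}\label{s:prelim}

\subsection{Carnot groups and the heat kernel}
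We use exponential coordinates to identify $\G$ with its Lie algebra
$V_1\oplus\dots\oplus V_k$, and write $g_1$ for the $V_1$-component of $g$. We
extend the inner product of $V_1$ so that the layers are orthogonal, and denote
the resulting Euclidean norm by $|\cdot|$. Lebesgue measure is invariant under
left and right translations, and the dilation $\delta_r$ multiplies it by
$r^Q$, where $Q$ is the homogeneous dimension. Fix a subadditive homogeneous
norm $\|\cdot\|$, and put
\[
\B(x,r)=\{y:\|x^{-1}y\|<r\},\qquad \omega=\Vol(\B(e,1)).
\]
Balls are connected, because $\B(e,r)$ is star-shaped under dilations. See
\cite{BLU} for this background. All functions are real-valued, and elements of
$L^2(\Omega)$ are extended by zero.

Let $\DH=-\sum_iX_i^2$, where the left-invariant fields $X_i$ form an
orthonormal basis of $V_1$. This operator is non-negative and essentially
self-adjoint on $C_c^\infty(\G)$. The semigroup $P_s=e^{-s\DH}$ has a smooth
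symmetric kernel $p(s,x,y)=p(s,x^{-1}y)$ with $P_s1=1$. There is $K\ge1$ such
that
\begin{equation}\label{eq:gauss}
K^{-1}s^{-Q/2}e^{-K\|x\|^2/s}\le p(s,x)\le Ks^{-Q/2}e^{-\|x\|^2/(Ks)}
\end{equation}
for all $s>0$ and $x\in\G$; see \cite[Chapter~IV]{VSC}. Expanding the square
shows that, for $f\in L^2(\G)$,
\begin{equation}\label{eq:square}
\langle f-P_sf,f\rangle
=\frac12\int_\G\int_\G(f(x)-f(y))^2\,p(s,x,y)\,dx\,dy .
\end{equation}

\subsection{Quadratic forms and subordination}
Let $A$ be a non-negative self-adjoint operator and let $\mu_f$ be the spectral
measure of a vector $f$. Set $q_A(f)=\int\lambda\,\mu_f(d\lambda)\in[0,\infty]$.
This is finite exactly on the form domain of $A$. Since
$(1-e^{-t\lambda})/t$ increases to $\lambda$ as $t\downarrow0$,
\begin{equation}\label{eq:quotient}
q_A(f)=\lim_{t\downarrow0}\frac{\langle f-e^{-tA}f,f\rangle}{t}
=\sup_{t>0}\frac{\langle f-e^{-tA}f,f\rangle}{t}.
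\end{equation}
In particular $q_A$ is lower semicontinuous, being a supremum of continuous
functions.

A \emph{Bernstein function} is a function on $[0,\infty)$ of the form
\[
\phi(\lambda)=a+b\lambda+\int_0^\infty(1-e^{-s\lambda})\,\nu(ds),
\]
where $a,b\ge0$ and $\nu$ is a measure on $(0,\infty)$ with
$\int\min\{1,s\}\,\nu(ds)<\infty$. It is continuous, concave and
non-decreasing. By Tonelli's theorem, with the convention $0\cdot\infty=0$,
\begin{equation}\label{eq:sub}
q_{\phi(A)}(f)=a\|f\|_2^2+b\,q_A(f)
+\int_0^\infty\langle f-e^{-sA}f,f\rangle\,\nu(ds).
\end{equation}
We write $\E=q_{\DH}$ and $\E^\phi=q_{\phi(\DH)}$. If $F:\R\to\R$ is
$L$-Lipschitz and $F(0)=0$, then
\begin{equation}\label{eq:contract}
\E^\phi(F\circ f)\le L^2\E^\phi(f),\qquad \E^\phi(P_sf)\le\E^\phi(f).
\end{equation}
The first inequality follows from \eqref{eq:square}--\eqref{eq:sub}. The second
holds because $\mu_{P_sf}(d\lambda)=e^{-2s\lambda}\mu_f(d\lambda)$.

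For $0<\alpha<2$, the function $\phi(\lambda)=\lambda^{\alpha/2}$ has $a=b=0$
and $\nu(ds)=\frac{\alpha}{2\Gamma(1-\alpha/2)}s^{-1-\alpha/2}ds$. In this case
we replace the superscript $\phi$ by $(\alpha)$ and put
$J_\alpha(h)=\int_0^\infty p(s,h)\,\nu(ds)$. Integrating the upper bound in
\eqref{eq:gauss} gives $J_\alpha(h)\le C\|h\|^{-Q-\alpha}$. By
\eqref{eq:square} and \eqref{eq:sub},
\begin{equation}\label{eq:frac}
\E^{(\alpha)}(f)=\frac12\int_\G J_\alpha(h)\int_\G(f(xh)-f(x))^2\,dx\,dh .
\end{equation}
Thus the \emph{fractional horizontal perimeter}\footnote{In \cite{GLPS} the
kernel $J_\alpha$ is written $\|\cdot\|_\alpha^{-Q-\alpha}$. The exponent is
missing from the display in Definition~3.9 there, but it appears in the
proofs.} of a set of finite volume is
\begin{equation}\label{eq:per}
\Per^{(\alpha)}_{\mathcal H}(\Omega)
:=\int_\Omega\int_{\Omega^c}J_\alpha(x^{-1}y)\,dy\,dx
=\E^{(\alpha)}(\one_\Omega).
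\end{equation}

\subsection{The Dirichlet condition}
Since $\phi(\lambda)\le C(1+\lambda)$, the space $C_c^\infty(\G)$ is a form
core for $\E^\phi$, so $\E^\phi$ is a regular Dirichlet form. For an open set
$\Omega$, let $\F^\phi_\Omega$ consist of those $f$ with $\E^\phi(f)<\infty$
whose quasi-continuous version vanishes quasi-everywhere on $\Omega^c$. As in
\cite{GLPS}, $\DH^{\phi,\Omega}$ denotes the self-adjoint operator on
$L^2(\Omega)$ whose closed form is the restriction of $\E^\phi$ to
$\F^\phi_\Omega$. The following two facts are immediate from this definition.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For $A=\DH^{\phi,\Omega}$, we have $q_A=\E^\phi$ on
$\F^\phi_\Omega$, and $q_A=\infty$ on $L^2(\Omega)\setminus\F^\phi_\Omega$.
\item\label{F2} If $f\in L^2(\G)$ is continuous, vanishes on $\Omega^c$, and
satisfies $\E^\phi(f)<\infty$, then $f\in\F^\phi_\Omega$.
\end{enumerate}
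When $\Vol(\Omega)<\infty$, the \emph{heat content} is
\[
\widetilde H^\phi_\Omega(t)
=\bigl\langle e^{-t\DH^{\phi,\Omega}}\one_\Omega,\one_\Omega\bigr\rangle .
\]
By \cite[Theorems~4.4.2 and~4.4.3]{FOT}, $e^{-t\DH^{\phi,\Omega}}$ is the
semigroup of the associated Markov process killed on leaving $\Omega$, and
$C_c^\infty(\Omega)$ is a form core for $\DH^{\phi,\Omega}$. So this heat
content agrees with the one defined through exit times. The choice
$\phi(\lambda)=\lambda$ gives the Dirichlet sub-Laplacian $\DH^\Omega$.

\section{Main results}\label{s:main}

\subsection{Small-time asymptotics of the heat content}

\begin{definition}
An open set $\Omega$ satisfies the \emph{density condition} if there are
$c_0,r_0>0$ such that
\begin{equation}\label{eq:D}
\Vol(\B(z,r)\setminus\Omega)\ge c_0r^Q
\qquad\text{for all }z\in\partial\Omega,\ 0<r\le r_0 .
\end{equation}
\end{definition}

The volume density condition of \cite{GLPS}, modeled on \cite{Wu}, requires
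this for all $r>0$ and with $\overline\Omega$ in place of $\Omega$. It
therefore implies \eqref{eq:D}.

\begin{theorem}\label{thm:heat}
Let $\Omega\subset\G$ be an open set of finite volume.
\begin{enumerate}[leftmargin=*]
\item If $\Omega$ satisfies \eqref{eq:D}, then for every Bernstein function
$\phi$,
\begin{equation}\label{eq:limit}
\lim_{t\downarrow0}\frac{\Vol(\Omega)-\widetilde H^\phi_\Omega(t)}{t}
=\E^\phi(\one_\Omega)\in[0,\infty].
\end{equation}
In particular, \eqref{eq:main} holds for every $0<\alpha<2$.
\item If $\Omega$ is bounded and has Lipschitz boundary in the Euclidean sense,
and $0<\alpha<1$, then $\Per^{(\alpha)}_{\mathcal H}(\Omega)<\infty$ and
\eqref{eq:main} holds. This covers every bounded domain with $C^1$ boundary.
\end{enumerate}
\end{theorem}

\begin{remark}
Formula \eqref{eq:quotient} with $A=\DH^{\alpha/2}$ and $f=\one_\Omega$ is
already the statement about relative heat content for $0<\alpha<1$ in
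\cite[Theorem~3.13]{GLPS}.
\end{remark}

\subsection{Eigenvalue comparison}

\begin{theorem}\label{thm:eig}
Let $\Omega\subset\G$ be a non-empty open set of finite volume, and let $\phi$
be an unbounded Bernstein function. Then $\DH^{\phi,\Omega}$ and $\DH^\Omega$
have compact resolvent. Let $\lambda_{n,\phi}$ and $\lambda_n$ be their
eigenvalues, in non-decreasing order and repeated according to multiplicity.
\begin{enumerate}[leftmargin=*]
\item We have $\phi(0)<\lambda_{n,\phi}\le\phi(\lambda_n)$ for all $n\ge1$.
\item If $\Omega$ satisfies \eqref{eq:D}, then
$\lambda_{n,\phi}\ge\theta\,\phi(\lambda_n)$ for all $n\ge1$, where $\theta>0$
does not depend on $n$ or $\phi$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem~3.4]{GLPS} it is assumed that
$\int_0^\infty u^{Q/2-1}e^{-t\phi(u)}du<\infty$ for some $t>0$, which forces
$\phi$ to be unbounded. The lower bound there assumes the intrinsic exterior
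cone condition, which implies \eqref{eq:D} by Lemma~\ref{lem:cone} below.
\end{remark}

\section{Regularity conditions on the boundary}\label{s:boundary}

\subsection{The density condition}
Both theorems use \eqref{eq:D} only through the following estimate.

\begin{lemma}\label{lem:theta}
If $\Omega$ is open, has finite volume and satisfies \eqref{eq:D}, then there
is $\theta\in(0,1]$ such that
\[
P_s\one_\Omega(x)\le1-\theta\qquad\text{for all }x\in\Omega^c,\ s>0.
\]
\end{lemma}

\begin{proof}
Choose $r_1\ge r_0$ with $\omega r_1^Q\ge2\Vol(\Omega)$, and put
$c_1=\min\{\omega/2,\,c_0(r_0/r_1)^Q\}$. Then
$\Vol(\B(z,r)\setminus\Omega)\ge c_1r^Q$ for all $z\in\partial\Omega$ and all
$r>0$. For $r\le r_1$ this follows from \eqref{eq:D} and monotonicity in $r$,
and for $r\ge r_1$ from the choice of $r_1$.

Let $x\in\Omega^c$. The connected set $\B(x,\sqrt s)$ either lies in $\Omega^c$
or contains a point $z\in\partial\Omega$, in which case
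$\B(z,\sqrt s)\subset\B(x,2\sqrt s)$. In both cases
$\Vol(\B(x,2\sqrt s)\setminus\Omega)\ge c_1s^{Q/2}$. Now \eqref{eq:gauss} gives
\[
1-P_s\one_\Omega(x)\ge\int_{\B(x,2\sqrt s)\setminus\Omega}p(s,x,y)\,dy
\ge c_1K^{-1}e^{-4K}=:\theta.\qedhere
\]
\end{proof}

\subsection{Cones and non-characteristic boundaries}
This subsection is not needed for Theorem~\ref{thm:heat}. It shows that
Theorem~\ref{thm:eig} applies to the sets considered in \cite{GLPS}.

Let $X\in V_1$ be a unit vector. Every $g\in\G$ factors uniquely as
$g=h\exp(tX)$ with $\langle h_1,X\rangle=0$, namely with
$t=\langle g_1,X\rangle$ and $h=g\exp(-tX)$. For $\beta,\rho>0$ set
\[
\mathcal C_X=\{g:\ t\ge0,\ \|h\|\le\beta\|\exp(tX)\|,\ \|\exp(tX)\|<\rho\}.
\]
The \emph{intrinsic exterior cone condition} asks for $\beta,\rho>0$ such that
each $z\in\partial\Omega$ admits a unit vector $X\in V_1$ for which
$z\,\mathcal C_X\setminus\{z\}$ is disjoint from $\overline\Omega$.

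\begin{lemma}\label{lem:cone}
Condition \eqref{eq:D} holds if $\Omega$ satisfies the intrinsic exterior cone
condition. It also holds if $\Omega$ is a bounded domain with $C^1$ boundary
and no characteristic points.
\end{lemma}

\begin{proof}
Let $U_X$ be the set of $g\in\B(e,1)$ that satisfy all three inequalities
defining $\mathcal C_X$ strictly. The set $\{(g,X):g\in U_X\}$ is open, so
$X\mapsto\Vol(U_X)$ is lower semicontinuous by Fatou's lemma. This function is
positive, since $U_X$ is open and contains $\exp(tX)$ for small $t>0$. Hence it
has a minimum $c_0>0$ on the unit sphere of $V_1$. If $X$ is the direction of
an exterior cone at $z$, then $z\,\delta_rU_X\subset\B(z,r)\setminus\Omega$ for
$r\le1$. This proves the first assertion.

For the second, take a $C^1$ function $\Phi$ near $\partial\Omega$ such that
$\Omega=\{\Phi<0\}$ there and
$\nabla_{\mathcal H}\Phi=\sum_i(X_i\Phi)X_i$ does not vanish on
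$\partial\Omega$. Uniformly in $z\in\partial\Omega$ and $g\in\B(e,1)$ we have
$\delta_rg=rg_1+O(r^2)$, and therefore
\[
\Phi(z\,\delta_rg)=r\langle\nabla_{\mathcal H}\Phi(z),g_1\rangle+o(r).
\]
Choose $\varepsilon>0$ with $\{|g|<2\varepsilon\}\subset\B(e,1)$. The Euclidean
cap
\[
W_z=\{g:\ |g|<2\varepsilon,\
\langle\nabla_{\mathcal H}\Phi(z),g_1\rangle
>\varepsilon|\nabla_{\mathcal H}\Phi(z)|\}
\]
has positive volume independent of $z$. Since $|\nabla_{\mathcal H}\Phi|$ has a
positive minimum on $\partial\Omega$, there is $r_0>0$ such that
$z\,\delta_rW_z\subset\B(z,r)\setminus\Omega$ for all $z\in\partial\Omega$ and
$r\le r_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:heat}}\label{s:heat}

\begin{lemma}\label{lem:criterion}
Let $\Omega$ be open and of finite volume. Suppose that there are continuous
functions $v_j$ on $\G$, vanishing on $\Omega^c$, such that
$v_j\to\one_\Omega$ in $L^2$ and $\sup_j\E^\phi(v_j)<\infty$. Then
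$\E^\phi(\one_\Omega)<\infty$ and \eqref{eq:limit} holds.
\end{lemma}

\begin{proof}
Put $A=\DH^{\phi,\Omega}$. By \ref{F1} and \ref{F2}, $q_A(v_j)=\E^\phi(v_j)$.
Lower semicontinuity gives $q_A(\one_\Omega)<\infty$, and so
$q_A(\one_\Omega)=\E^\phi(\one_\Omega)$ by \ref{F1}. Finally,
\eqref{eq:quotient} gives
\begin{equation}\label{eq:loss}
\lim_{t\downarrow0}\frac{\Vol(\Omega)-\widetilde H^\phi_\Omega(t)}{t}
=\lim_{t\downarrow0}
\frac{\langle\one_\Omega-e^{-tA}\one_\Omega,\one_\Omega\rangle}{t}
=q_A(\one_\Omega).
\end{equation}
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}(1)]
Identity \eqref{eq:loss} holds for every open set of finite volume. If
$\E^\phi(\one_\Omega)=\infty$, its right-hand side is infinite by \ref{F1}, and
we are done. Otherwise, take $\theta$ from Lemma~\ref{lem:theta} and define
\[
F(r)=\theta^{-1}(r-1+\theta)^+,\qquad v_s=F\circ P_s\one_\Omega .
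\]
The function $v_s$ is continuous, because $p(s,\cdot,\cdot)$ is bounded and
continuous and $\Vol(\Omega)<\infty$. It vanishes on $\Omega^c$ by
Lemma~\ref{lem:theta}. The function $F$ is $\theta^{-1}$-Lipschitz and fixes
$0$ and $1$, so $F\circ\one_\Omega=\one_\Omega$. Together with
\eqref{eq:contract}, this gives
\[
\|v_s-\one_\Omega\|_2\le\theta^{-1}\|P_s\one_\Omega-\one_\Omega\|_2
\xrightarrow[s\downarrow0]{}0,
\qquad
\E^\phi(v_s)\le\theta^{-2}\E^\phi(\one_\Omega).
\]
Lemma~\ref{lem:criterion} now yields \eqref{eq:limit}. For
$\phi(\lambda)=\lambda^{\alpha/2}$ this is \eqref{eq:main}, by \eqref{eq:per}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}(2)]
Here ordinary cutoff functions suffice. Constants $C$ do not depend on
$\varepsilon\in(0,1)$ or on $h$. Let $d$ be the Euclidean distance to
$\Omega^c$. Since $\partial\Omega$ is covered by finitely many Lipschitz graphs
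over bounded sets, $\Vol(\{0<d\le3\varepsilon\})\le C\varepsilon$. Let
$v_\varepsilon\in C_c^\infty(\Omega)$ be the Euclidean mollification of
$\one_{\{d>2\varepsilon\}}$ at scale $\varepsilon$. Then
$0\le v_\varepsilon\le1$, $v_\varepsilon=1$ on $\{d>3\varepsilon\}$, and
$|\nabla v_\varepsilon|\le C/\varepsilon$. Consequently
$v_\varepsilon\to\one_\Omega$ in $L^2$ and $\|\nabla v_\varepsilon\|_1\le C$.

Let $h=\exp Y$, and regard $Y$ as a left-invariant vector field. Then
\[
v_\varepsilon(xh)-v_\varepsilon(x)=\int_0^1(Yv_\varepsilon)(x\exp(rY))\,dr .
\]
The coefficients of $Y$ are bounded by $C|h|$ on the bounded set $\Omega$.
Moreover, $|h|\le C\|h\|$ when $\|h\|\le1$, by homogeneity. For such $h$, the
bounds $0\le v_\varepsilon\le1$ and the right invariance of the volume give
\[
\int_\G(v_\varepsilon(xh)-v_\varepsilon(x))^2dx
\le\int_\G|v_\varepsilon(xh)-v_\varepsilon(x)|\,dx
\le\|Yv_\varepsilon\|_1\le C\|h\|.
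\]
For every $h$ the left-hand side is at most $2\Vol(\Omega)$. Hence, by
\eqref{eq:frac},
\[
\E^{(\alpha)}(v_\varepsilon)
\le C\int_\G\frac{\min\{1,\|h\|\}}{\|h\|^{Q+\alpha}}\,dh
=CQ\omega\int_0^\infty\frac{\min\{1,r\}}{r^{1+\alpha}}\,dr ,
\]
which is finite for $0<\alpha<1$. Lemma~\ref{lem:criterion} and \eqref{eq:per}
complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:eig}}\label{s:eig}

\begin{proof}[Discreteness of the spectrum]
The operator $P_s:L^2(\Omega)\to L^2(\G)$ is Hilbert--Schmidt, because
\begin{equation}\label{eq:HS}
\int_\Omega\int_\G p(s,x,y)^2\,dx\,dy=\Vol(\Omega)\,p(2s,e)
\le K\Vol(\Omega)\,(2s)^{-Q/2}.
\end{equation}
By the spectral theorem,
\[
\|f-P_sf\|_2^2\le\varepsilon_s\bigl(\|f\|_2^2+\E^\phi(f)\bigr),
\qquad
\varepsilon_s=\sup_{\lambda\ge0}\frac{(1-e^{-s\lambda})^2}{1+\phi(\lambda)} .
\]
Since $\phi(\lambda)\to\infty$ as $\lambda\to\infty$, we have
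$\varepsilon_s\to0$ as $s\downarrow0$. Thus the inclusion of $\F^\phi_\Omega$
in $L^2$ is a norm limit of compact operators, and $\DH^{\phi,\Omega}$ has
compact resolvent. This includes the case $\phi(\lambda)=\lambda$.
\end{proof}

\begin{proof}[Proof of (1)]
As $\phi$ is not constant, $\phi(\lambda)>\phi(0)$ for all $\lambda>0$. If
$\lambda_{1,\phi}\le\phi(0)$, a corresponding eigenfunction $f$ would have its
$\DH$-spectral measure concentrated at $0$. Then $P_sf=f$ for all $s$, which
contradicts \eqref{eq:HS} as $s\to\infty$.

If $f\in C_c^\infty(\Omega)$ and $\|f\|_2=1$, then $\mu_f$ is a probability
measure, and Jensen's inequality gives $\E^\phi(f)\le\phi(\E(f))$. For every
$n$-dimensional subspace $V\subset C_c^\infty(\Omega)$, the min--max principle
therefore yields
\[
\lambda_{n,\phi}\le\max_{f\in V,\ \|f\|_2=1}\E^\phi(f)
\le\phi\Bigl(\max_{f\in V,\ \|f\|_2=1}\E(f)\Bigr).
\]
Since $C_c^\infty(\Omega)$ is a form core for $\DH^\Omega$, the infimum over
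$V$ of the last maximum is $\lambda_n$. By continuity of $\phi$, we obtain
$\lambda_{n,\phi}\le\phi(\lambda_n)$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $B$ be the diffusion with semigroup $P_s$, and let $\tau$ be its first exit
time from $\Omega$. On $\{\tau<\infty\}$ we have $B_\tau\in\Omega^c$. By
Lemma~\ref{lem:theta}, $\mathbb P_z(B_r\notin\Omega)\ge\theta$ for all
$z\in\Omega^c$ and $r\ge0$. The strong Markov property at $\tau$ then gives
\[
\mathbb P_x(B_s\notin\Omega)\ge\theta\,\mathbb P_x(\tau\le s),
\qquad x\in\Omega,\ s>0 .
\]
The killed semigroup $P_s^\Omega=e^{-s\DH^\Omega}$ is self-adjoint and
dominated by $P_s$, so it has a symmetric kernel $p_\Omega$ with
$0\le p_\Omega\le p$. For $f\in L^2(\Omega)$, expanding the squares gives
\begin{align*}
\langle f-P_sf,f\rangle
&=\frac12\iint_{\Omega\times\Omega}(f(x)-f(y))^2p(s,x,y)\,dx\,dy\\
&\qquad+\int_\Omega f(x)^2\,\mathbb P_x(B_s\notin\Omega)\,dx,\\
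\langle f-P^\Omega_sf,f\rangle
&=\frac12\iint_{\Omega\times\Omega}(f(x)-f(y))^2p_\Omega(s,x,y)\,dx\,dy\\
&\qquad+\int_\Omega f(x)^2\,\mathbb P_x(\tau\le s)\,dx .
\end{align*}
Comparing term by term, we find
$\langle f-P_sf,f\rangle\ge\theta\langle f-P^\Omega_sf,f\rangle$ for all $s>0$.
By \eqref{eq:quotient} and \eqref{eq:sub}, it follows that
\[
\E^\phi(f)\ge\theta\,q_{\phi(\DH^\Omega)}(f)\qquad\text{for all }f\in L^2(\Omega).
\]
The eigenvalues of $\phi(\DH^\Omega)$, in non-decreasing order, are
$\phi(\lambda_n)$. The min--max principle now gives
$\lambda_{n,\phi}\ge\theta\,\phi(\lambda_n)$.
\end{proof}

\end{document}
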